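\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\strongcd}{\mathsf{Strong}\text{-}\mathsf{CD}}
\newcommand{\sendercd}{\mathsf{Sender}\text{-}\mathsf{CD}}
\newcommand{\receivercd}{\mathsf{Receiver}\text{-}\mathsf{CD}}
\newcommand{\nocd}{\mathsf{No}\text{-}\mathsf{CD}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}
\renewcommand{\arraystretch}{1.25}

\title{Tight Time-Energy Bounds for Deterministic Leader Election\\ with and without Collision Detection}
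\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic leader election in a single-hop radio network of at most $n$ devices with distinct identifiers in $\{1,\ldots,N\}$. The energy of a device is the number of time slots in which it transmits or listens. Chang, Duan, and Jiang [SPAA 2021] achieved $O(kN^{1/k}+kn^{1+\epsilon})$ time with $O(k)$ energy, for $k\ge\log\log N$, when devices can listen while transmitting. We determine the optimal energy up to a constant factor in all four collision detection models, for all $N$ and $n$ and for every time budget above a constant multiple of the optimal time.
\begin{description}
\item[Time-energy trade-off:] If devices can listen while transmitting, then $O(kn(N/n)^{2/k})$ time and $k+O(\log\log N)$ energy suffice. Conversely, for fixed $\delta>0$, large enough $n$, and even $k\le\frac12\log\frac Nn$, energy $k$ requires $\Omega(kn(N/n)^{2/((1+\delta)k)})$ time. In particular, the constant $2$ in the exponent is best possible.
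\item[No collision detection:] In the weakest model there is no trade-off. Knowing only the upper bound $n$, any $s\le n$ devices can elect a leader in $O(n\log\frac{2N}{n})$ time with $O(\log\frac{2N}{s})$ energy. Each of these two bounds is optimal regardless of the other. They were previously attained together only when $s$ is known to within a constant factor or when $n=\Theta(N)$.
\end{description}
\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{single-hop radio network}, a set of devices shares one channel and operates in synchronized time slots. A device pays one unit of \emph{energy} for each slot in which it transmits or listens, and nothing for a slot in which it is idle. The energy complexity of an algorithm is the largest amount paid by any device.

\paragraph{Collision detection.} A message is delivered only if it is the sole transmission of its slot. The four models of~\cite{CKPWZ} differ in what else a device learns.
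\begin{description}
\item[$\strongcd$.] Every non-idle device learns whether there were zero, one, or several transmitters. If there was one, it receives the message.
\item[$\sendercd$.] As in $\strongcd$, except that a collision sounds like silence.
\item[$\receivercd$.] As in $\strongcd$, except that transmitters learn nothing.
\item[$\nocd$.] A collision sounds like silence, and transmitters learn nothing.
\end{description}
Algorithms for $\nocd$ therefore run in every model, and lower bounds for $\strongcd$ hold in every model.

\paragraph{Deterministic leader election.} We identify a device with its ID, so a network is a nonempty set $V\subseteq[N]$, where $N\ge4$. The devices know $N$ and an upper bound $n\ge|V|$, where $2\le n\le N$. At the end, exactly one device must output \emph{leader}, and the others must output \emph{non-leader}. Logarithms are in base two, and throughout the paper
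\[
L=\log\frac{2N}{n}.
\]

Each resource is well understood on its own. The optimal energy is $\Theta(\log\log N)$ in $\strongcd$ and $\sendercd$, and it is $\Theta(\log N)$ in the other two models. These lower bounds already hold for two devices~\cite{CKPWZ,JKZ03}. The optimal time is $\Theta(\log N)$ in $\strongcd$ and $\receivercd$, where it is attained by binary search~\cite{Cap}. In $\sendercd$ and $\nocd$, the time is at least $\Omega(nL)$~\cite{CMS}.

\paragraph{Time-energy trade-off.} Chang, Duan, and Jiang~\cite{CDJ} studied the two resources together. For $k\ge\log\log N$ and constant $\epsilon>0$, their main theorem gives a $\sendercd$ algorithm with $O(kN^{1/k}+kn^{1+\epsilon})$ time and $O(k)$ energy. They also proved that energy $k$ requires $\Omega(kN^{1/k}+\min\{n,N/2^k\})$ time. Both bounds add a term for the ID space to a term for the number of devices. We will see that the two costs in fact multiply.

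\paragraph{No collision detection.} The classical $\nocd$ algorithm is a knockout tournament on a binary tree with $N$ leaves. It takes $O(N)$ time and $O(\log N)$ energy~\cite{NO}, and the energy was lowered to $O(\log\frac{2N}{|V|})$ in~\cite{CDJ}. Chang and Jiang~\cite{CJ} then obtained $O(nL)$ time and $O(L)$ energy under the promise $n/2<|V|\le n$. Without the promise, trying every power of two as an estimate of $|V|$ costs energy of order $\log n\cdot\log N$.

\paragraph{Summary.} \cref{tab:old} collects the bounds that are closest to ours.

\begin{table}[ht]
\centering
\resizebox{\linewidth}{!}{
\begin{tabular}{|l|l|l|l|l|}
\hline
\bf Model & \bf Time & \bf Energy & \bf Network size & \bf Reference\\ \hline
$\strongcd$ & $O(k+N/2^k)$ & $O(k)$, $k\ge\log\log N$ & $1\le|V|\le N$ & \cite{CDJ}\\ \hline
$\strongcd$ & $\Omega(kN^{1/k}+\min\{n,N/2^k\})$ & $k$ & $1\le|V|\le n$ & \cite{CDJ}\\ \hline
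$\sendercd$ & $O(kN^{1/k}+kn^{1+\epsilon})$ & $O(k)$, $k\ge\log\log N$ & $1\le|V|\le n$ & \cite{CDJ}\\ \hline
$\sendercd$, $\nocd$ & $\Omega(nL)$ & any & $1\le|V|\le n$ & \cite{CMS}\\ \hline
$\receivercd$, $\nocd$ & any & $\Omega(\log(N/|V|))$ & $|V|\ge2$ known & \cite{CDJ}\\ \hline
$\nocd$ & $O(N)$ & $O(\log(2N/|V|))$ & $1\le|V|\le N$ & \cite{CDJ}\\ \hline
$\nocd$ & $O(nL)$ & $O(L)$ & $n/2<|V|\le n$ & \cite{CJ}\\ \hline
\end{tabular}}
\caption{Earlier bounds}\label{tab:old}
\end{table}

\subsection{Our contribution}

Our bounds are listed in \cref{tab:new}.

\paragraph{Time-energy trade-off.} For every integer $k\ge2$, we give a $\sendercd$ algorithm with time $O(kn(N/n)^{2/k})$ and energy $k+O(\log\log\frac{4N}{|V|})$. At $k=\Theta(L)$ it reaches the optimal time $O(nL)$. It also implies the main theorem of~\cite{CDJ} without the assumption that $n$ is known. The algorithm is a refinement of the one in~\cite{CDJ}. The larger step is the lower bound, which shows that even in $\strongcd$, the time is optimal up to a constant factor once $k$ is changed by a factor $1+\delta$.

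\paragraph{No collision detection.} We give a $\nocd$ algorithm that is optimal in time and in energy simultaneously, given only an upper bound on $|V|$. Both $\nocd$ upper bounds of \cref{tab:old} are special cases. The new idea is to run the knockout tournament on a narrow layered graph, whose paths can split as well as merge, in place of a tree. A device that is ever alone starts a chain of eliminations that leaves one survivor, although the device cannot tell that it is alone.

\paragraph{The optimal energy.} Let $T$ be a time budget that is at least a large constant times the optimal time of the model, and let $R=T/(nL)$. \cref{thm:optimal} shows that the optimal energy is $\Theta(\log N)$ in $\receivercd$ and $\nocd$, and that it is
\[
\Theta\left(\log\log N+\frac{\log(2+N/T)}{\log(2+R)}\right)
\]
in $\strongcd$ and $\sendercd$. When $n$ and $R$ grow, we also find the leading constant of the second term. For example, if $n=\sqrt N$ and $T=n2^{\sqrt{\log N}}$, then the optimal energy is $(1+o(1))\sqrt{\log N}$. For these parameters, the best previous lower bound was $\Omega(\log\log N)$, and the $\sendercd$ time bound of~\cite{CDJ} exceeds $T$.

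As in~\cite{CDJ,CJ}, the schedules used by our algorithms come from the probabilistic method, and local computation is free.

\begin{table}[ht]
\centering
\resizebox{\linewidth}{!}{
\begin{tabular}{|l|l|l|l|l|}
\hline
\bf Model & \bf Time & \bf Energy & \bf Note & \bf Reference\\ \hline
$\sendercd$ & $O(kn(N/n)^{2/k})$ & $k+O(\log\log(4N/|V|))$ & $k\ge2$ & \cref{thm:ub}\\ \hline
$\sendercd$ & $O(kN^{1/k}+k|V|^{1+\epsilon})$ & $O(k)$, $k\ge\log\log N$ & $n$ not given & \cref{cor:unknown}\\ \hline
$\nocd$ & $O(nL)$ & $O(\log(2N/|V|))$ & & \cref{thm:nocd}\\ \hline
$\strongcd$ & $\Omega(\delta kn(N/n)^{2/((1+\delta)k)})$ & even $k\le\frac12\log(N/n)$ & $1/\floor{n/2}\le\delta\le1$ & \cref{thm:lb}\\ \hline
\end{tabular}}
\caption{New bounds for networks with $1\le|V|\le n$}\label{tab:new}
\end{table}

\subsection{Related Work}

\paragraph{Selective families.} A selective family is a transmission schedule that isolates some member of every small set of devices. Its optimal length is $\Theta(nL)$~\cite{KG,CMS}. Limits on how often an item may participate have been studied in group testing, where the whole set must be identified, and bounds of a similar shape to ours arise there~\cite{GGJZ,IKO}. In \cref{sec:nocd} we build a selective family from walks on an expander. The use of such walks in place of independent samples goes back to Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS}.

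\paragraph{Even covers.} Our lower bound looks for a set of devices with an even number of transmitters in every slot. This is an \emph{even cover} in a hypergraph. Feige's conjecture on the size of the smallest even cover was proved up to logarithmic factors using Kikuchi graphs~\cite{GKM,HKM,HKMMS}, and recently in full~\cite{BKNPW,SH}. The exponent $2/k$ in our lower bound comes from this line of work. We need a version that retains the factor $k$ in the time and loses no logarithm, at the price of a factor $1+\delta$ in the exponent. We derive it by adapting the count of rainbow walks of Hsieh, Kothari, Mohanty, Munh\'a Correia, and Sudakov~\cite{HKMMS}.

\section{Time-Energy Trade-Off}\label{sec:ub}

In this section and the next, the bound $n$ may be any real number in $[1,N]$.

\begin{theorem}\label{thm:ub}
Suppose that the devices know $N$, a bound $n\ge|V|$, and an integer $k\ge2$. In the $\sendercd$ model, a leader can be elected deterministically in $O(kn(N/n)^{2/k})$ time with $k+O(\log\log\frac{4N}{|V|})$ energy.
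\end{theorem}

Both of our main algorithms call the following result on a reduced ID space.

\begin{lemma}[{\cite[Theorem~2]{CDJ}}]\label{lem:dense}
Any $q\ge1$ devices with distinct IDs in $[M]$, which know $M$ but not $q$, can elect a leader deterministically in $O(M)$ time. The energy is $O(\log\log\frac{4M}{q})$ in $\sendercd$ and $O(\log\frac{2M}{q})$ in $\nocd$.
\end{lemma}

A partition of $[N]$ \emph{isolates} a device $x\in V$ if the part containing $x$ contains no other device of $V$. The next lemma is proved in \cref{sec:partitions}.

\begin{lemma}[Good partitions]\label{lem:partitions}
Let $k\ge2$ and $b=\ceil{100\,n(N/n)^{2/k}}$. There are $k$ partitions of $[N]$ into $b$ parts such that, for every set $V$ of size $1\le s\le n$, more than $s^2/b$ devices of $V$ are isolated by at least one of the partitions.
\end{lemma}

\subsection{Algorithm}

\begin{proof}[Proof of \cref{thm:ub}]
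If $k>2L$, we replace $k$ by $\floor{2L}$. For this value $(N/n)^{2/k}\le2$, so the resulting bounds imply the claimed ones. We may thus assume $k\le2L$.

Reserve one slot for each of the $M=kb$ parts given by \cref{lem:partitions}. Each device transmits in the $k$ slots of the parts that contain it. A device that never hears its own message is a non-leader. Any other device takes the first slot in which it heard its own message as a new ID in $[M]$. The new IDs are distinct, and their holders run the algorithm of \cref{lem:dense}.

Let $s=|V|$. There are $q>s^2/b$ participants, so a leader is elected, and the time is $O(kb)$. Since $b\le101N$ and $k\le2\log\frac{2N}{s}$, we have $M/q<kb^2/s^2=O((N/s)^3)$. The energy is therefore $k+O(\log\log\frac{4N}{s})$.
\end{proof}

The algorithm is also safe when $|V|>n$. Either no device is isolated, and each spends at most $k$ energy, or a unique leader is elected with $k+O(\log\log N)$ energy. This lets us dispense with $n$.

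\begin{corollary}\label{cor:unknown}
Let $k\ge\log\log N$, and let $0<\epsilon\le1$ be a constant. In the $\sendercd$ model, with no knowledge of $|V|$, a leader can be elected deterministically in $O(kN^{1/k}+k|V|^{1+\epsilon})$ time with $O(k)$ energy.
\end{corollary}

\begin{proof}
Let $\eta=\epsilon/3$. For $i=0,1,\ldots$, run the algorithm with the parameters
\[
n_i=\min\left\{N,\;N^{(1+\eta)^i/(2k)}\right\},\qquad k_i=\ceil{\frac{2\log N}{\eta\log n_i}}.
\]
After each attempt the leader, if there is one, transmits while the others listen, and then all devices stop. The $k_i$ decrease geometrically, apart from rounding and the last attempt, so they sum to $O(k)$. Only the successful attempt spends energy on \cref{lem:dense}. The total energy is thus $O(k)$.

Attempt $i$ takes $O(k_in_i^{1+\eta})$ time. We stop no later than the first attempt with $n_i\ge|V|$, and that attempt has $n_i\le\max\{N^{1/(2k)},|V|^{1+\eta}\}$. The time bound follows from $(1+\eta)^2\le1+\epsilon$.
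\end{proof}

\subsection{Existence of good partitions}\label{sec:partitions}

We use a variant of~\cite[Lemma~3]{CDJ} in which some balls are placed by an adversary.

\begin{lemma}[Balls into bins]\label{lem:balls}
Of $s\le b$ balls, let $s-i$ be placed in $b$ bins in any fixed way, and let the other $i$ be placed uniformly and independently. The probability that none of the $i$ random balls is alone in its bin is at most $(4s/b)^{i/2}$.
\end{lemma}

\begin{proof}
Place the fixed balls first, and then the random balls one at a time. Call a random ball \emph{late} if it lands in an occupied bin. Whatever happened before, this has probability at most $s/b$. The random balls that are not late lie in distinct bins. If none of them ends up alone, then each of these bins also receives a late ball, so at least $i/2$ balls are late. A union bound over the at most $2^i$ sets of $\ceil{i/2}$ random balls gives the bound $2^i(s/b)^{i/2}$.
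\end{proof}

\begin{proof}[Proof of \cref{lem:partitions}]
In each partition, put each ID in a uniformly random part, with all choices independent. Fix $V$ of size $s$, and let $\gamma=s/b\le1/100$. If the conclusion fails for $V$, then some $U\subseteq V$ with $|U|\ge(1-\gamma)s$ has no isolated member. By \cref{lem:balls} and a union bound over $U$, this has probability at most
\[
2^s(4\gamma)^{(1-\gamma)ks/2}\le2^s(6\gamma)^{ks/2},
\]
where we used $(4\gamma)^{-\gamma}\le\gamma^{-\gamma}\le e^{1/e}<3/2$. Hence the probability that some set of size $s$ fails is at most
\[
\left[\frac{2eN}{s}\left(\frac{6s}{b}\right)^{k/2}\right]^s.
\]
As $k\ge2$, the expression in brackets is nondecreasing in $s$. At $s=n$ it is at most $2e(6/100)^{k/2}<1/3$. The total failure probability is below $\sum_{s\ge1}3^{-s}<1$.
\end{proof}

\section{No Collision Detection}\label{sec:nocd}

This section proves the following theorem.

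\begin{theorem}\label{thm:nocd}
Suppose that the devices know $N$ and a bound $n\ge|V|$. In the $\nocd$ model, a leader can be elected deterministically in $O(n\log\frac{2N}{n})$ time with $O(\log\frac{2N}{|V|})$ energy.
\end{theorem}

The time is optimal by~\cite{CMS}. The energy is optimal for every size $|V|\ge2$, even against algorithms that know $|V|$ and have unlimited time~\cite[Theorem~3]{CDJ}.

\begin{definition}[Merge graph]
A merge graph is a layered directed graph in which every edge goes from a layer to the next. Each node outside the first layer has a \emph{left} incoming edge and possibly a \emph{right} incoming edge. Out-degrees are unrestricted. Every ID is assigned a fixed path from the first layer to the last.
\end{definition}

\subsection{A Simple Algorithm}

We first obtain $O(n\log N)$ time and $O(\log N)$ energy.

\paragraph{High-level idea.} The devices move along their paths one layer at a time. A device that reaches a node alone on its edge is heard by all devices arriving on the other edge, and it can eliminate all of them. So once some node holds a single device, every later layer has such a node. If the last layer has one node, a leader is elected. It remains to choose paths so that every small set has a member that is alone somewhere. Independent random partitions have this property, but passing from one to the next with in-degree two takes about $\log n$ layers. A step of an expander walk takes only $O(1)$ layers.

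\paragraph{Merging.} All devices are initially \emph{live}. We process the nodes outside the first layer one by one, in the order of the layers. At a node we run \cref{alg:merge}, where $A$ and $B$ are the sets of live devices whose paths enter it by the left and the right edge. A device that drops out is no longer live. The cost is two slots per node, and at most two units of energy per layer.

\begin{algorithm}[ht]
\caption{Merging two disjoint sets of devices $A$ and $B$.}\label{alg:merge}
In the first slot, the devices in $A$ transmit and those in $B$ listen\;
In the second slot, the devices in $A$ listen, and each device in $B$ transmits $\yes$ if it has just heard a message and $\no$ otherwise\;
A device in $B$ that heard a message drops out\;
A device in $A$ that heard $\no$ drops out\;
A device in $A$ that heard $\yes$ becomes \emph{certified}\;
\end{algorithm}

There are three cases. If $|A|=1$, then only the device in $A$ survives, and it hears $\yes$ exactly when $|B|=1$. If $|A|\ne1$ and $|B|=1$, then only the device in $B$ survives. Otherwise nothing is heard and nothing changes. Certification is needed only in \cref{sec:improved}.

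Call a node \emph{solo} if it holds exactly one live device just after it is processed. A node of the first layer is solo if exactly one device starts there.

\begin{lemma}\label{lem:merge}
The following hold for every merge graph and every $V$.
\begin{enumerate}
\item[(a)] If $x$ is the only device of $V$ whose path visits a node $u$, then the path of $x$ contains a solo node at or before $u$.
\item[(b)] If $x$ is the live device of a solo node outside the last layer, then the next node on the path of $x$ is solo.
\item[(c)] A live certified device is the only live device at its node.
\end{enumerate}
\end{lemma}

\begin{proof}
By the three cases above, a device can drop out only at a solo node. In (a), either $x$ drops out at or before $u$, or $x$ is the only live device at $u$. In (b), $x$ is the only live device on the edge it takes, so $|A|=1$ or $|B|=1$ at the next node. A device is certified only at a solo node, so (c) follows from (b) by induction.
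\end{proof}

\paragraph{Paths.} We fix a constant $\Delta=2^a$ such that, for every power of four $b$, there is a $\Delta$-regular undirected multigraph $G_b$ on $[b]$ whose transition matrix has all nontrivial eigenvalues in $[-1/16,1/16]$. A constant power of the Margulis--Gabber--Galil graph will do. That graph exists on any square number of vertices, has degree $8$, and has nontrivial adjacency eigenvalues of absolute value at most $5\sqrt2$~\cite[Section~8]{HLW}. We view $G_b$ as a directed graph with all in-degrees and out-degrees equal to $\Delta$. The next lemma is proved in \cref{sec:walks}.

\begin{lemma}[Good walks]\label{lem:walks}
Let $1\le n'\le n\le N$, let $b$ be the power of four with $2^{18}n\le b<2^{20}n$, and let $K=\ceil{\log(N/n')}+5$. One can assign a walk $z_1(x),\ldots,z_K(x)$ in $G_b$ to each $x\in[N]$ so that the following hold.
\begin{enumerate}
\item[(a)] For every $V$ with $n'\le|V|\le n$, more than half of the devices $x\in V$ are \emph{isolated}: there is an $i$ such that $z_i(x)\ne z_i(y)$ for all $y\in V\setminus\{x\}$.
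\item[(b)] At most $2^{22}N^2/b$ ordered pairs $(x,y)\in[N]^2$ satisfy $z_1(x)=z_1(y)$.
\end{enumerate}
\end{lemma}

We turn the walks into a merge graph as follows. Take $K$ copies of $[b]$, called \emph{walk layers}. After each walk layer except the last, put one node for each arc of $G_b$, entered from the tail of the arc. For each vertex $v$, join the $\Delta$ nodes of the arcs with head $v$ by a complete binary tree, whose root is $v$ in the next walk layer. Every walk is now a path. Finally, for a parameter $g\le\log b$, append $b/2^g$ disjoint complete binary trees of height $g$, whose leaves form the last walk layer. All trees are directed towards their roots. Processing this graph takes $O(nK)$ time and $O(K+g)$ energy.

\begin{lemma}\label{lem:simple}
In the $\nocd$ model, if a bound $n\ge|V|$ is known, then a leader can be elected deterministically in $O(n\log N)$ time with $O(\log N)$ energy.
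\end{lemma}

\begin{proof}
Take $n'=1$ and $g=\log b$, so that the last layer is a single node. Some device is isolated by \cref{lem:walks}(a). By \cref{lem:merge}(a) and (b), the last node is then solo. A device outputs leader if and only if it is live at the end. Both $K$ and $g$ are $O(\log N)$.
\end{proof}

\subsection{An Improved Algorithm}\label{sec:improved}

To let large networks stop early, we use shorter walks and lower trees. Many certified devices will reach the roots, and \cref{lem:dense} then finishes the election cheaply.

\begin{lemma}\label{lem:window}
There is a constant $0<c_0\le1/2$ such that, if $L=\log\frac{2N}{n}\le c_0\log N$, then there is a $\nocd$ procedure with $O(nL)$ time and $O(L)$ energy that behaves as follows. On every $V$ it marks at most one device. If $n2^{-L}<|V|\le n$, it marks exactly one.
\end{lemma}

\begin{proof}
Set $c_0=1/(59+14a)$, $n'=n2^{-L}=2N2^{-2L}$, and $g=\ceil{(26+7a)L}+2$. Then $n'\ge1$, $K\le7L$, and $g\le(29+7a)L$. We also have $b\ge N2^{-L}\ge2^{2g}$. So the number of trees $M=b/2^g$ is at least $2^g$.

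\emph{Procedure.} Process the merge graph. By \cref{lem:merge}(c), the live certified devices end at distinct roots, and they use these roots as IDs in $[M]$. They run the algorithm of \cref{lem:dense} twice, and any winner of the first run sits out the second. Each run is given $O(M)$ slots and an energy budget of $O(g)$, which is enough for any $q\ge M/2^g$ participants. A device gives up, as a non-winner, if it is about to exceed these limits or if its next action is undefined. Finally, run \cref{alg:merge} with $A$ and $B$ the sets of winners of the two runs. A device is marked if it hears $\yes$ in this last merge.

The time is $O(nL)$ and the energy is $O(L)$. A device is marked exactly when $|A|=|B|=1$, so at most one device is ever marked. If there are at least $3M/2^g$ live certified devices, then both runs have at least $M/2^g$ participants. In that case both runs succeed and a device is marked.

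\emph{Counting solo leaves.} Suppose $n'<|V|\le n$, and let $W$ be the set of isolated devices. Then $|W|>N2^{-2L}$. By Cauchy--Schwarz and \cref{lem:walks}(b), the number of distinct starting nodes of devices in $W$ is at least
\[
\frac{|W|^2}{2^{22}N^2/b}\ge b\,2^{-4L-22}.
\]
By \cref{lem:merge}(a) and (b), each of these nodes has a directed path to a solo node of the last walk layer. A node of that layer is reachable from at most $\Delta^{K}\le2^{7aL}$ starting nodes. Hence the number of solo leaves of the $M$ trees is at least $b\,2^{-(26+7a)L}\ge4M$.

\emph{Counting certified devices.} The trees with at most one solo leaf account for at most $M$ solo leaves. So at least $3M/2^g$ trees have two or more. Consider such a tree. Every ancestor of a solo leaf is solo, by \cref{lem:merge}(b). At the lowest common ancestor of two solo leaves we thus have $|A|=|B|=1$, and the survivor is certified. Further up, a certified device is alone on its edge. It drops out only if $|A|=|B|=1$, and then the survivor is certified as well. The root therefore holds a live certified device, as required.
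\end{proof}

\begin{proof}[Proof of \cref{thm:nocd}]
Let $L_i=2^iL$ and $n_i=2N2^{-L_i}$, so that $n_0=n$ and $n_{i+1}=n_i2^{-L_i}$. Let $j\ge0$ be the least index with $L_j>c_0\log N$. If $j\ge1$, then $L_j\le\log N$, so $n_j\ge1$ in all cases.

In phase $i<j$, run \cref{lem:window} with the bound $n_i$, with all devices live again. Then the marked device, if there is one, transmits while the others listen. It becomes the leader, and all devices stop. In phase $j$, run \cref{lem:simple} with the bound $n_j$. By induction, phase $i$ is reached only if $|V|\le n_i$. Hence the algorithm is correct.

Every phase $i\le j$ takes $O(n_iL_i)$ time and $O(L_i)$ energy. For the last phase this holds because $\log N=O(L_j)$. The ratio $n_{i+1}L_{i+1}/(n_iL_i)=2^{1-L_i}$ is at most $1$ for $i=0$ and at most $1/2$ afterwards, so the total time is $O(nL)$. If phase $i$ is the last one reached, then the total energy is $O(L_i)$, and $L_i\le\log\frac{2N}{|V|}$.
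\end{proof}

\subsection{Existence of good walks}\label{sec:walks}

The union bound needs a failure probability of $2^{-\Omega(s)}$ per step for every set of $s$ devices, although the expander has constant degree. We get it by analyzing the $s$ walks as one walk on the product space.

\begin{proof}[Proof of \cref{lem:walks}]
Give each ID an independent random walk with a uniform starting vertex. The expected number of pairs in (b) is at most $N+N^2/b\le2^{21}N^2/b$. So (b) fails with probability at most $1/2$.

For (a), fix $V$ of size $s\in[n',n]$ and $U\subseteq V$ with $|U|\ge s/2$. Let $\mathcal B\subseteq[b]^V$ be the set of configurations in which no device of $U$ is alone at its vertex. We work with real functions on $[b]^V$, with the inner product given by the uniform probability measure. Let $\Pi$ be multiplication by the indicator of $\mathcal B$, and let $P$ be the transition matrix of $G_b$. Then
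\begin{equation}\label{eq:stay}
\Pr[\text{no device of $U$ is isolated}]=\left\langle\mathbf 1,(\Pi P^{\otimes V})^K\mathbf 1\right\rangle\le\|\Pi P^{\otimes V}\|^K.
\end{equation}

Put $\lambda=1/16$ and write $P=J+H$, where $J$ averages over $[b]$ and $\|H\|\le\lambda$. For $I\subseteq V$, let $J_I$ and $H_I$ apply $J$ and $H$, respectively, to each coordinate in $I$. Expanding the tensor power gives
\[
P^{\otimes V}=\sum_{I\subseteq V}J_IH_{V\setminus I}.
\]
Fix the coordinates outside $I\cap U$ arbitrarily. By \cref{lem:balls} and $4s/b\le\lambda^4$, the conditional probability of $\mathcal B$ is at most $\lambda^{2|I\cap U|}$. For any $f$, the function $J_If$ does not depend on the coordinates in $I\cap U$, so
\[
\|\Pi J_If\|^2\le\lambda^{2|I\cap U|}\|J_If\|^2\le\lambda^{2|I\cap U|}\|f\|^2.
\]
It follows that
\[
\|\Pi P^{\otimes V}\|\le\sum_{I\subseteq V}\lambda^{|I\cap U|}\lambda^{|V\setminus I|}=(2\lambda)^{|U|}(1+\lambda)^{s-|U|}\le\left(\frac{17}{128}\right)^{s/2}\le2^{-s}.
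\]
We substitute this in \eqref{eq:stay} and sum over $V$ and $U$. Since $2^K\ge32N/n'$, property (a) fails with probability at most
\[
\sum_{n'\le s\le n}\binom Ns2^s2^{-sK}\le\sum_{s\ge1}\left(\frac{2e}{32}\right)^s<\frac14.
\]
Thus some choice of walks satisfies both (a) and (b).
\end{proof}

\section{Lower Bounds}\label{sec:lb}

In this section $n\ge2$ is an integer and $m=\floor{n/2}$, so $n/3\le m\le n/2$. We fix a deterministic algorithm that is correct for $1\le|V|\le n$, with time at most $t$ and energy at most $k$, where $t$ and $k$ are positive integers. We put $h=\ceil{k/2}$ and write $\oplus$ for symmetric difference.

\begin{definition}[Distinct sums]
A family of sets $(F_x)_{x\in X}$ has \emph{distinct sums} if, for each $1\le j\le m$, the sets $\bigoplus_{x\in Y}F_x$ are pairwise distinct as $Y$ ranges over the $j$-element subsets of $X$.
\end{definition}

\subsection{A Time Lower Bound for All Models}

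\begin{theorem}\label{thm:lb}
In the $\strongcd$ model, if $k\le\frac12\log\frac Nn$ and $1/m\le\delta\le1$, then
\[
t\ge\frac{\delta kn}{768}\left(\frac Nn\right)^{\frac{1}{(1+\delta)\ceil{k/2}}}.
\]
\end{theorem}

We first extract a family with distinct sums from the algorithm, and then bound the size of such a family. The random labeling of slots in the first step is taken from~\cite[Theorems~3 and~5]{CDJ}.

\begin{lemma}\label{lem:extract}
In the $\strongcd$ model, there are a set $X\subseteq[N]$ with $|X|\ge N/2^{k+1}$ and a family $(F_x)_{x\in X}$ with distinct sums, where $F_x\subseteq[t]$ and $|F_x|\le k$. In the $\sendercd$ model, one can take $|X|\ge N/2$.
\end{lemma}

\begin{proof}
Simulate each ID $x$ on its own, reporting silence whenever it listens and collision whenever it transmits. Abort the simulation if $x$ is about to exceed $k$ energy or $t$ time, or if its next action is undefined. Let $F_x$ be the set of slots in which it transmitted. Record its output, using non-leader for an aborted simulation.

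Label each slot \emph{listen} or \emph{transmit} independently and uniformly. With probability at least $2^{-k}$, every non-idle action of $x$ agrees with the label of its slot. Fix a labeling for which this holds for at least $N/2^k$ IDs. Let $X$ consist of at least half of these IDs, all with the same recorded output.

Suppose that two distinct $j$-element subsets of $X$, with $j\le m$, have the same sum. Their symmetric difference $V$ satisfies $2\le|V|\le n$, and every slot lies in an even number of the sets $F_x$ with $x\in V$. We claim that the real execution on $V$ follows the simulations, by induction on time. In a slot labeled listen, nobody transmits, so listeners hear silence. In a slot labeled transmit, there are no listeners and the number of transmitters is even, so any transmitter detects a collision. No simulation of a device in $V$ is aborted, since the real execution respects the time and energy bounds. Hence all devices of $V$ give the same output, which contradicts correctness.

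In $\sendercd$, report silence in every slot. An even number of transmitters always produces silence, so the labeling is unnecessary.
\end{proof}

There are only $2^t$ possible sums, so $\binom{|X|}{j}\le2^t$. This gives
\begin{equation}\label{eq:count}
|X|\le j\,2^{t/j}\qquad\text{for all }1\le j\le m.
\end{equation}
In $\sendercd$, the choice $j=\ceil{n/4}$ recovers the known bound $t=\Omega(nL)$. The next lemma also uses the fact that the sets are small. Its proof adapts the argument of~\cite{HKMMS}.

\begin{lemma}\label{lem:moore}
Let $(F_x)_{x\in X}$ be a family of subsets of $[t]$, each of size at most $2h$, with distinct sums. For every integer $r\ge1$,
\[
|X|\le n\left(8+\frac{4t}{rh}\right)^{h(1+r/m)}.
\]
\end{lemma}

\begin{proof}
Let $\ell=rh$, $u=t+2\ell$, and $Q=4u/\ell=8+4t/\ell$. Pad each $F_x$ to size exactly $2h$ with elements of $[u]\setminus[t]$. The sums remain distinct, because their intersections with $[t]$ are unchanged.

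Form the Kikuchi graph on the $\ell$-element subsets of $[u]$: whenever $|S\cap F_x|=h$, join $S$ and $S\oplus F_x$ by an edge of color $x$. The sets $F_x$ are distinct, so the graph is simple, and each color appears at most once at each vertex. The fraction of vertices that meet a given color is
\[
\frac{\binom\ell h\binom{u-\ell}{h}}{\binom{u}{2h}}
\ge\left(\frac\ell h\right)^h\left(\frac{u-\ell}{h}\right)^h\left(\frac{2h}{eu}\right)^{2h}
\ge\left(\frac{2\ell}{e^2u}\right)^h\ge Q^{-h}.
\]
So the average degree is at least $|X|Q^{-h}$, and some nonempty subgraph has minimum degree $D\ge|X|Q^{-h}/2$.

Suppose $D\ge m$, and fix a vertex $S$ of this subgraph. At least $D(D-1)\cdots(D-m+1)$ walks of length $m$ start at $S$ and use $m$ different colors. A walk is determined by its sequence of colors, so at least $\binom Dm$ sets of colors occur. A walk with color set $Y$ ends at $S\oplus\bigoplus_{x\in Y}F_x$. Different color sets thus give different endpoints, and
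\[
\left(\frac Dm\right)^m\le\binom Dm\le\binom u\ell\le Q^\ell.
\]
Hence $D\le mQ^{\ell/m}$, and this inequality also holds if $D<m$. We conclude that $|X|\le2mQ^{h+\ell/m}\le nQ^{h(1+r/m)}$.
\end{proof}

Since $2^{k+1}\le8^h$, the two lemmas give, for all $k\ge1$ and $r\ge1$,
\begin{equation}\label{eq:main}
\frac Nn\le\left(64+\frac{32t}{rh}\right)^{h(1+r/m)}.
\end{equation}

\begin{proof}[Proof of \cref{thm:lb}]
Let $Z=(N/n)^{1/((1+\delta)h)}$ and $r=\floor{\delta m}\ge1$. Then $rh\ge\delta kn/12$, and \eqref{eq:main} gives $Z\le64+32t/(rh)$. If $Z\ge128$, then $t\ge rhZ/64\ge\delta knZ/768$.

Suppose $Z<128$. The assumption on $k$ gives $|X|/m\ge N/(2^kn)\ge2^k$. By \eqref{eq:count} with $j=m$, we get $t\ge km\ge kn/3>knZ/384$.
\end{proof}

\subsection{Tight Energy Bounds for Every Time Budget}

Let $E^*$ be the least energy complexity of a deterministic algorithm that elects a leader within $T$ slots whenever $1\le|V|\le n$. Recall that $R=T/(nL)$.

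\begin{theorem}\label{thm:optimal}
There is an absolute constant $C$ for which the following hold.
\begin{enumerate}
\item[(a)] In $\strongcd$ with $T\ge C\log N$, and in $\sendercd$ with $T\ge CnL$,
\[
E^*=\Theta\left(\log\log N+\frac{\log(2+N/T)}{\log(2+R)}\right).
\]
\item[(b)] In these two models, as $n\to\infty$ and $R\to\infty$, uniformly in $N$,
\[
(2-o(1))\frac{\log(N/n)}{\log R}-1\;\le\;E^*\;\le\;(2+o(1))\frac{\log(N/n)}{\log R}+O(\log\log N).
\]
\item[(c)] In $\receivercd$ with $T\ge C\log N$, and in $\nocd$ with $T\ge CnL$, we have $E^*=\Theta(\log N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (c) follows from binary search, \cref{thm:nocd}, and the $\Omega(\log N)$ energy lower bound for two devices~\cite{CKPWZ}.

\emph{Upper bounds in (a) and (b).} Choose a constant $c\ge1$ such that the time in \cref{thm:ub} is at most $ckn(N/n)^{2/k}$, and take $C\ge4c$. Suppose $R\ge4c$, and let
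\[
\rho=\frac{R}{2c}\ge2,\qquad k=\max\left\{2,\ceil{\frac{2\log(N/n)}{\log\rho}}\right\}\le2L.
\]
The time is at most $2cLn\rho=T$, and the energy is at most $2\log(N/n)/\log\rho+O(\log\log N)$. This proves the upper bound in (b). It also proves the one in (a), because $N/n=(N/T)RL$, $\log L=O(\log\log N)$, and $\log\rho=\Theta(\log(2+R))$.

The case $R<4c$ arises only in $\strongcd$. There we use the algorithm with $O(k+N/2^k)$ time and $O(k)$ energy from~\cite[Section~1]{CDJ}, with $k=\log\log N+\log(2+N/T)+O(1)$. For a large enough additive constant, its time is at most $O(\log N)+T/2$. This is at most $T$ when $C$ is large.

\emph{Lower bound in (a).} Consider an algorithm with $t=T$ and energy $k$. We have $k=\Omega(\log\log N)$ by~\cite{CKPWZ}. Let $y=L/h$, so that $T/(mh)\le3Ry$. Taking logarithms in \eqref{eq:main} with $r=m$ gives $y\le1+2\log(64+96Ry)$. It follows that
\begin{equation}\label{eq:y}
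y=O(\log(2+R)),
\end{equation}
and so $k=\Omega(L/\log(2+R))$. If $T>m$, then $\log(2+N/T)=O(L)$, and we are done. If $T\le m$, then \eqref{eq:count} with $j=T$ gives $N/2^{k+1}\le2T$. Hence $k\ge\max\{1,\log(N/T)-2\}=\Omega(\log(2+N/T))$.

\emph{Lower bound in (b).} Apply \eqref{eq:main} with $r=\ceil{m/\log R}$. By \eqref{eq:y}, we have $T/(rh)\le3Ry\log R=O(R\log^2R)$. Therefore
\[
\log\frac Nn\le h\left(1+\frac1{\log R}+\frac1m\right)\bigl(\log R+O(\log\log R)\bigr)=(1+o(1))\,h\log R.
\]
The bound follows since $k\ge2h-1$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AKS} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi. Deterministic simulation in LOGSPACE. In \emph{STOC}, 1987.

\bibitem{BKNPW} A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti, and R.~Wang. The hypergraph Moore bound. arXiv:2607.14068, 2026.

\bibitem{Cap} J.~Capetanakis. Tree algorithms for packet broadcast channels. \emph{IEEE Transactions on Information Theory}, 25(5), 1979.

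\bibitem{CDJ} Y.-J. Chang, R.~Duan, and S.~Jiang. Near-optimal time-energy trade-offs for deterministic leader election. In \emph{SPAA}, 2021; \emph{ACM Transactions on Algorithms}, 19(4), 2023. Statement numbers refer to arXiv:2105.07518.

\bibitem{CJ} Y.-J. Chang and S.~Jiang. The energy complexity of Las Vegas leader election. In \emph{SPAA}, 2022. arXiv:2205.08642.

\bibitem{CKPWZ} Y.-J. Chang, T.~Kopelowitz, S.~Pettie, R.~Wang, and W.~Zhan. Exponential separations in the energy complexity of leader election. \emph{ACM Transactions on Algorithms}, 15(4), 2019.

\bibitem{CMS} A.~E.~F. Clementi, A.~Monti, and R.~Silvestri. Distributed broadcast in radio networks of unknown topology. \emph{Theoretical Computer Science}, 302, 2003.

\bibitem{GGJZ} V.~Gandikota, E.~Grigorescu, S.~Jaggi, and S.~Zhou. Nearly optimal sparse group testing. arXiv:1708.03429, 2017.

\bibitem{GKM} V.~Guruswami, P.~K. Kothari, and P.~Manohar. Algorithms and certificates for Boolean CSP refutation: smoothed is no harder than random. In \emph{STOC}, 2022.

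\bibitem{HLW} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their applications. \emph{Bulletin of the American Mathematical Society}, 43(4):439--561, 2006.

\bibitem{HKM} J.-T. Hsieh, P.~K. Kothari, and S.~Mohanty. A simple and sharper proof of the hypergraph Moore bound. In \emph{SODA}, 2023. arXiv:2207.10850.

\bibitem{HKMMS} J.-T. Hsieh, P.~K. Kothari, S.~Mohanty, D.~Munh\'a Correia, and B.~Sudakov. Small even covers, locally decodable codes and restricted subgraphs of edge-colored Kikuchi graphs. arXiv:2401.11590, 2024.

\bibitem{IKO} H.~A. Inan, P.~Kairouz, and A.~\"Ozg\"ur. Sparse combinatorial group testing. arXiv:1711.05403, 2017.

\bibitem{JKZ03} T.~Jurdzi\'nski, M.~Kuty\l{}owski, and J.~Zatopia\'nski. Weak communication in single-hop radio networks: adjusting algorithms to industrial standards. \emph{Concurrency and Computation: Practice and Experience}, 15, 2003.

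\bibitem{KG} J.~Koml\'os and A.~G. Greenberg. An asymptotically fast nonadaptive algorithm for conflict resolution in multiple-access channels. \emph{IEEE Transactions on Information Theory}, 31(2), 1985.

\bibitem{NO} K.~Nakano and S.~Olariu. Randomized leader election protocols in radio networks with no collision detection. In \emph{ISAAC}, 2000.

\bibitem{SH} A.~Schmidhuber and M.~B. Hastings. A spectral proof of the hypergraph Moore bound. arXiv:2607.26028, 2026.
\end{thebibliography}

\end{document}
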